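\documentclass[11pt]{article}

\usepackage{fullpage, amsmath, amssymb, amsthm}

\title{Implementing voting rules by backward induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
  A voting tree selects a winner through a fixed schedule of pairwise
  majority votes.  Much of the interest in voting trees comes from a
  broader question, which goes back to Farquharson and Moulin: which voting
  rules arise when strategic voters solve a finite game, either by backward
  induction or by repeatedly discarding dominated strategies?

  We answer this question for all rules which choose from the top cycle,
  both overall and within each set of clones containing the winner.  For
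  such rules, on any domain of strict preferences, the two forms of
  implementation coincide, and they are possible exactly when reordering
  clones cannot change which set of clones wins.  In particular, Ranked
  Pairs and the Schulze method, with suitable tie-breaking, can be
  implemented by backward induction.  We then show that an arbitrary Pareto
  efficient rule for $n$ voters is implementable by backward induction if
  and only if its restriction to every $n$ profiles is.  For $n \geq 4$ the
  number $n$ cannot be lowered, even on the unrestricted domain, and
  neither form of implementation can be characterized by axioms which
  compare a bounded number of profiles.  Our test takes polynomial time for
  each fixed $n$, while the problem is coNP-hard when $n$ varies.
\end{abstract}

\section{Introduction}

A voting rule specifies who ought to win an election, given the preferences
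of the voters.  Since voters need not report their preferences honestly,
one would like a procedure which leads to the specified winner even when
everybody behaves strategically.  Farquharson \cite{Far} proposed to model
such behavior by the repeated elimination of dominated strategies, which he
called sophisticated voting.  Moulin \cite{Mou79} developed this into a
theory of implementation, whose main examples are sequential procedures
solved by backward induction.  Determining which rules can be obtained in
these ways is a long-standing problem (see, e.g., \cite{DS, HS, Tri}).

Most work on the problem has concerned \emph{voting trees}.  These are
binary trees with candidates at the leaves, in which each internal node
holds a majority vote between the winners of its children.  Moulin
\cite{Mou86} showed that no voting tree always finds a Copeland winner,
that is, a vertex of maximum out-degree in the majority tournament.
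Fischer, Procaccia, and Samorodnitsky \cite{FPS} studied how closely one
can approximate such a winner, and Iglesias, Ince, and Loh \cite{IIL} gave
constructions which showed that voting trees have considerable
computational power.  Horan \cite{Hor}, building on a conjecture of
Srivastava and Trick \cite{ST}, characterized the rules computed by voting
trees through a condition on pairs of tournaments.  However, a voting tree
sees nothing but the majority tournament, so this theory does not reach
rules which depend on, say, the margins of victory.  In this paper we
study the original problem, in which every finite procedure is allowed.

Let $A$ be a set of $m$ candidates, and let $[n]$ be the set of voters.  A
\emph{profile}\/ $P$ assigns a strict linear order $\succ_i$ on $A$ to each
voter $i$.  A \emph{rule}\/ is a map $f : D \to A$, whose domain $D$ may be
any set of profiles.  We say that $a$ \emph{beats}\/ $b$ if a majority
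prefers $a$ to $b$, with voter 1 breaking ties when $n$ is even.  The
\emph{top cycle}\/ $C(P)$ is the smallest nonempty set whose members beat
all other candidates.  It induces a strongly connected tournament.  If it
has only one member, that member is the \emph{Condorcet winner}.

A \emph{game tree}\/ is a finite binary tree whose leaves are labeled by
candidates and whose internal nodes are labeled by voters.  We write $G
\vee_i H$ for the tree in which voter $i$ chooses between the subtrees $G$
and $H$.  Backward induction gives each tree a value at each profile: the
value of a leaf is its label, and $(G \vee_i H)(P)$ is whichever of $G(P)$
and $H(P)$ voter $i$ prefers.  A rule $f$ is \emph{implementable by
backward induction}, or simply \emph{implementable}, if some game tree $G$
has $G(P) = f(P)$ for all $P \in D$.

More generally, a \emph{game form}\/ gives each voter a finite set of
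strategies, and assigns a candidate to each combination of strategies.  At
a given profile, a \emph{deletion}\/ removes a strategy of some voter in
favor of another of her remaining strategies, which must be at least as
good for her against every remaining combination of the others' strategies.
A rule $f$ is \emph{implementable by sophisticated voting}\/ if there is a
game form in which, at each $P \in D$, some sequence of deletions leaves
$f(P)$ as the only outcome.  The classical definition removes all weakly
dominated strategies in each round.  It lies between our two notions
\cite{Gre, Mou79}, so our results on sophisticated voting hold for it too.

Herrero and Srivastava \cite{HS} gave abstract necessary and sufficient
conditions for implementation by backward induction, but these are
difficult to apply to a given rule.  Dutta and Sen \cite{DS} studied the
case of Condorcet rules, and implemented certain families of them.
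(Subgame perfect implementation, characterized by Vartiainen \cite{Var}
for three or more agents, is a different problem, since it allows
simultaneous moves and infinite games.)  Our first result shows that for a
broad class of Condorcet rules there is only one obstruction.  It involves
the clones of Tideman \cite{Tid}.

\begin{definition}
  A \textbf{clone set} of $P$ is a nonempty set of candidates which is an
  interval in every voter's order.  If $\pi$ is a partition of $A$ into
  clone sets, then $P/\pi$ denotes the induced profile on the blocks of
  $\pi$.  A rule $f$ is \textbf{clone-invariant} if $f(P)$ and $f(Q)$ lie
  in the same block of $\pi$ whenever $P/\pi = Q/\pi$.  It
  \textbf{respects majorities} if $f(P) \in C(P|_B)$ for every clone set
  $B$ of $P$ which contains $f(P)$, including $B = A$.
\end{definition}

Clone-invariance is a version, for a fixed set of candidates, of
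independence of clones \cite{Tid}, and is weaker than composition
consistency \cite{LLL}.  Every rule which chooses from the uncovered set,
and in particular every rule which elects a Copeland winner, respects
majorities.

\begin{theorem}
  \label{thm:main}
  For a rule $f$ which respects majorities, on any domain, the following
  are equivalent.
  \begin{enumerate}
    \item[(i)] $f$ is implementable by backward induction.
    \item[(ii)] $f$ is implementable by sophisticated voting.
    \item[(iii)] $f$ is clone-invariant.
  \end{enumerate}
\end{theorem}

The closest earlier result is Horan's theorem for voting trees, and we
follow him in using the algebra of tournaments studied by Mar\'oti
\cite{Mar}.  The new point is that the moves of individual voters can
detect every feature of a profile which is not hidden inside clone sets,
and can turn it into a choice from the top cycle.  This gives
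implementations which are impossible with voting trees.

\begin{corollary}
  \label{cor:rules}
  Let $n$ be odd.
  \begin{enumerate}
    \item[(a)] Ranked Pairs, with ties broken by a fixed voter as in
      \cite{ZT}, is implementable on the set of all profiles.
    \item[(b)] There is a game tree which elects a Schulze winner
      \cite{Sch} at every profile.
    \item[(c)] On the profiles whose only clone sets are $A$ and the
      singletons, every rule which chooses from the top cycle is
      implementable.  This includes the Copeland and Kemeny rules, with
      any tie-breaking.
  \end{enumerate}
\end{corollary}

Clone-invariance compares two profiles at a time, as do Horan's condition
and Maskin's monotonicity condition for Nash implementation \cite{Mas}.  It
is natural to hope for a characterization of the same kind without any
assumption about majorities.  Our second result determines exactly how many
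profiles must be compared.  Call $f$ \emph{efficient}\/ if no candidate is
ever unanimously preferred to $f(P)$.

\begin{theorem}
  \label{thm:local}
  \mbox{}
  \begin{enumerate}
    \item[(a)] An efficient rule for $n$ voters, on any domain, is
      implementable if and only if its restriction to every set of at most
      $n$ profiles is implementable.
    \item[(b)] For every $n \geq 4$ there is an efficient rule, defined on
      all profiles of $n$ voters over $2n$ candidates, whose restriction to
      any $n-1$ profiles is implementable, but which is not implementable
      even by sophisticated voting.
  \end{enumerate}
\end{theorem}

The bound in (a) does not depend on the number of candidates.  The rule in
(b) satisfies every necessary condition which refers to fewer than $n$
profiles at a time, so no list of such conditions can characterize either
form of implementation.  The same dependence on $n$ appears in the
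complexity of the problem.

\begin{theorem}
  \label{thm:complexity}
  Suppose that an efficient rule is given as a list of profiles and
  winners.  For each fixed $n$, one can decide in polynomial time whether
  it is implementable.  When $n$ is part of the input, the problem is
  coNP-hard, as is the corresponding problem for sophisticated voting.
\end{theorem}

Finally, in a large electorate all obstructions can be removed by
discarding a small fraction of the profiles.  The next result applies, for
instance, to plurality and to the Borda count.

\begin{theorem}
  \label{thm:almost}
  For $m \geq 3$, there is a domain which omits at most a fraction $m^3
  e^{-2n/225}$ of all profiles, and on which every rule is implementable.
\end{theorem}

\section{Rules which respect majorities}

We begin with a standard gadget, which shows in particular that game trees
can simulate voting trees.

\begin{lemma}
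  \label{lem:rollcall}
  Let $\mathcal{W}$ be a family of subsets of $[n]$ which is closed under
  taking supersets.  For any game trees $G$ and $H$, there is a game tree
  whose value at $P$ is $G(P)$ if the set $K$ of voters preferring $G(P)$
  to $H(P)$ belongs to $\mathcal{W}$, and is $H(P)$ otherwise.
\end{lemma}

\begin{proof}
  The voters $1, \ldots, n$ say yes or no in turn.  Play continues with $G$
  if the set of those who said yes is in $\mathcal{W}$, and with $H$
  otherwise.  Suppose that $G(P) \neq H(P)$.  We claim that after $k$
  votes, of which the set $Y$ were yes, the value is $G(P)$ exactly when $Y
  \cup (K \setminus [k]) \in \mathcal{W}$.  This follows by downward
  induction on $k$: as $\mathcal{W}$ is closed under supersets, yes is an
  optimal move for a voter in $K$, and no is optimal for any other voter.
\end{proof}

Write $a * b$ for the winner of the majority vote between $a$ and $b$, with
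$a * a = a$.  By the lemma, there is a tree $G * H$ whose value is always
$G(P) * H(P)$.

We will twice use the following form of the Church--Rosser theorem (see
\cite{BN}).  Suppose that in a directed graph, any two out-neighbors of a
vertex can reach a common vertex in at most one step each.  Then any two
vertices joined by an undirected path can reach a common vertex.

\subsection{Necessity}

The next lemma combines the obstruction which Moulin \cite{Mou86} used for
voting trees with the order independence of elimination \cite{Gre, MS}.

\begin{lemma}
  \label{lem:necessary}
  For every rule, conditions (i)--(iii) of Theorem \ref{thm:main} satisfy
  (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).
\end{lemma}

\begin{proof}
  A game tree defines a game form, in which a strategy picks a child at
  each of the voter's nodes.  Given $P$, take a node whose children are
  both leaves, and fix a child which is best for its voter.  Each strategy
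  which picks the other child can be deleted in favor of the strategy which
  differs from it only at this node.  What remains is the game form of a
  smaller tree with the same value at $P$.  Repeating this proves that (i)
  implies (ii).

  Now let a game form implement $f$, and let $P/\pi = Q/\pi$.  Replace each
  outcome by its block, and give the voters the preferences $P/\pi$.  Every
  deletion at $P$ or at $Q$ is also a deletion in this new game.  So one
  sequence of deletions leaves only the block of $f(P)$, and another leaves
  only the block of $f(Q)$.

  Consider two deletions available at the same stage of the new game, of
  $s$ in favor of $s'$ and of $t \neq s$ in favor of $t'$.  If they concern
  the same voter, with $s' = t$ and $t' = s$, then $s$ and $t$ always yield
  the same block, because preferences over blocks are strict.  The two
  resulting games then differ only in the name of a strategy.  Otherwise,
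  by transitivity we may take $s', t' \notin \{s,t\}$, and each deletion
  remains available after the other.  The Church--Rosser theorem therefore
  applies to games up to renaming of strategies.  Our two final games can
  be reduced to the same game, so the two blocks are equal.
\end{proof}

\subsection{Products of tournaments}

Call a subset of a product of tournaments \emph{closed}\/ if it is closed
under applying $*$ coordinatewise.  We regard a subset of $C_1 \times C_2$
as a bipartite graph with sides $C_1$ and $C_2$.  The following two facts
are known from Bulatov's theory of 2-semilattices \cite{Bul} (see also
\cite{Mar}); we include short proofs for tournaments.  A single vertex
counts as strongly connected.

\begin{lemma}
  \label{lem:two}
  Let $C_1$ and $C_2$ be strongly connected tournaments.  If $S \subseteq
  C_1 \times C_2$ is closed, and is connected as a bipartite graph, then $S
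  = C_1 \times C_2$.
\end{lemma}

\begin{proof}
  We start with an observation.  Suppose that $X \subseteq C_1$ and $Y
  \subseteq C_2$ are strongly connected, and that $S$ contains $X \times
  \{y\}$ and $\{x\} \times Y$ for some $x \in X$ and $y \in Y$.  Then $X
  \times Y \subseteq S$.  Indeed, let $y' \in Y$ beat $y$.  The set $\{a
  \in X : (a,y') \in S\}$ contains $x$, and together with $a$ it contains
  every $a' \in X$ which beats $a$, since $(a,y') * (a',y) = (a',y')$.  So
  it equals $X$.  Repeating this argument reaches every vertex of $Y$.

  A \emph{step}\/ leads from one point of $S$ to another by replacing one
  coordinate with a vertex which beats it.  If $s'$ and $s''$ are each one
  step from $s$, then both reach $s' * s''$ in at most one step.  Since $S$
  is finite and connected, the Church--Rosser theorem gives a point $p$
  which can be reached from every point of $S$.  Let $X \times Y \subseteq
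  S$ be a maximal product of strongly connected sets which contains $p$.
  Call a vertex of $C_1$ \emph{low}\/ if it belongs to $X$ or loses to all
  of $X$, and define low vertices of $C_2$ in the same way, using $Y$.

  We show that both coordinates of every point of $S$ are low, by induction
  on its distance to $p$.  By symmetry, it suffices to consider a step from
  $(a,z)$ to $(a',z)$, where $a'$ and $z$ are low.  If $a$ is not low, then
  $a \notin X$ and $a$ beats some $x \in X$.  As $a'$ is low and beats $a$,
  the set $X' = X \cup \{a,a'\}$ is strongly connected.  As $z$ is low,
  there is $y \in Y$ with $y * z = y$.  Then $S$ contains $(a,y) = (a,z) *
  (x,y)$ and $(a',y) = (a',z) * (a,y)$.  Our observation gives $X' \times Y
  \subseteq S$, contradicting maximality.

  Thus all vertices are low, and strong connectivity forces $X = C_1$ and
  $Y = C_2$.
\end{proof}

\begin{lemma}
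  \label{lem:many}
  Let $C_1, \ldots, C_k$ be strongly connected tournaments, with $k \geq
  2$.  If a closed set $S \subseteq C_1 \times \cdots \times C_k$ projects
  onto $C_j \times C_l$ for all $j \neq l$, then $S$ is the whole product.
\end{lemma}

\begin{proof}
  First let $k = 3$.  For $w \in C_3$, the slice $S_w = \{(a,z) : (a,z,w)
  \in S\}$ is closed and has no isolated vertices.  Suppose that $w$ beats
  $w'$, so that $S_w * S_{w'} \subseteq S_w$.  Given $(a',z') \in S_{w'}$,
  choose $(a,z')$ and $(a',z)$ in $S_w$.  If $a * a' = a'$ or $z * z' =
  z'$, then $(a',z') \in S_w * S_{w'} \subseteq S_w$.  Otherwise, $S_w$
  contains $(a,z') * (a',z) = (a,z)$.  In both cases, $a'$ and $z'$ are
  joined by a path in $S_w$.  Since $C_3$ is strongly connected, it follows
  that all slices have the same components.  Their union is $C_1 \times
  C_2$, so each slice is connected, and Lemma \ref{lem:two} applies.

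  For $k > 3$, this shows that $S$ projects onto every product of three
  factors.  Each set obtained by fixing the last coordinate then satisfies
  the hypothesis for $k-1$, and we are done by induction.
\end{proof}

\subsection{Reduced profiles}

We now identify the part of a profile which a game tree can read.  Suppose
that $P$ has no Condorcet winner, and call a clone set \emph{small}\/ if it
does not contain all of $C(P)$.

\begin{lemma}
  \label{lem:reduce}
  The maximal small clone sets form a partition $\pi_P$ of $A$.  The top
  cycle of $P/\pi_P$ consists of the blocks which meet $C(P)$, and has more
  than one member.  It is contained in every clone set of $P/\pi_P$ which
  has more than one member.
\end{lemma}

\begin{proof}
  Singletons are small, so for the first claim it suffices to show that the
  union of two intersecting small clone sets $B$ and $B'$ is small.  This
  union is a clone set; suppose that it contains $C(P)$.  Then neither of
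  $B$ and $B'$ contains the other, so each voter ranks $B' \setminus B$
  entirely above or entirely below $B$.  All majority edges between the
  nonempty sets $C(P) \setminus B$ and $C(P) \cap B$ therefore point the
  same way, contradicting strong connectivity.

  The blocks which meet $C(P)$ form a strongly connected tournament and
  beat all other blocks.  There is more than one of them, because blocks
  are small.  Finally, if two or more blocks form a clone set of $P/\pi_P$,
  then their union is a clone set of $P$, which by maximality contains
  $C(P)$.
\end{proof}

\begin{definition}
  The \textbf{reduced profile} of $P$ is $\bar{P} = P/\pi_P$.  A game tree
  $G$ is a \textbf{top-cycle tree} if $G(Q) \in C(Q)$ for every profile
  $Q$.
\end{definition}

Note that $\bar{P} = \bar{Q}$ means that both the partitions and the orders
on their blocks agree.  We evaluate a tree $G$ at $\bar{P}$ by replacing
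each leaf label with its block; then $G(\bar{P})$ is the block containing
$G(P)$.  Joining all candidates by $*$, in any order, gives a top-cycle
tree.  If $G$ is a top-cycle tree, then so is $G * H$ for every tree $H$.

The next lemma is the main step of the proof.  It says that different
reduced profiles can be controlled independently, even when they have the
same majority tournament.

\begin{lemma}
  \label{lem:independent}
  Let $\bar{P}_1, \ldots, \bar{P}_k$ be distinct reduced profiles, with top
  cycles $C_1, \ldots, C_k$.  For any blocks $c_j \in C_j$, there is a
  top-cycle tree $G$ with $G(\bar{P}_j) = c_j$ for all $j$.
\end{lemma}

\begin{proof}
  The tuples $(G(\bar{P}_1), \ldots, G(\bar{P}_k))$ given by top-cycle
  trees form a nonempty closed subset $S$ of $C_1 \times \cdots \times
  C_k$.  By passing from $G$ to $G * a$ for a leaf $a$, we can replace the
  value in any one coordinate by any block which beats it.  So $S$ projects
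  onto each $C_j$.  By Lemma \ref{lem:many} we may now assume that $k = 2$,
  and by Lemma \ref{lem:two} it suffices to prove that $S$ is connected.

  Let $R$ be the set of pairs $(G(\bar{P}_1), G(\bar{P}_2))$ given by
  \emph{all}\/ game trees.  This is a bipartite graph on all the blocks of
  the two partitions.  It has no isolated vertices, and $S * R \subseteq
  S$.  If the edges $(a,z)$ and $(a',z')$ lie in different components of
  $R$, then for every voter $i$,
  \begin{equation}
    \label{eq:agree}
    a \succ_i a' \text{ in } \bar{P}_1
    \quad \Longleftrightarrow \quad
    z \succ_i z' \text{ in } \bar{P}_2 ,
  \end{equation}
  since otherwise $\vee_i$ would produce $(a,z')$ or $(a',z)$.  The common
  truth value in \eqref{eq:agree} does not change when either edge is
  replaced by an adjacent one, so it depends only on $i$ and the two
  components.  Hence each side of each component is a clone set.

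  Suppose that every component of $R$ is a single edge.  For each
  candidate, $R$ contains the pair of blocks to which it belongs, so the
  two partitions coincide and $R$ is the identity.  Then \eqref{eq:agree}
  gives $\bar{P}_1 = \bar{P}_2$, which is false.  By symmetry, we may thus
  assume that some component contains two blocks of $\bar{P}_1$.  By Lemma
  \ref{lem:reduce}, it contains all of $C_1$.

  Now suppose that $S$ is disconnected, and let $X \subsetneq C_1$ be one
  side of a component of $S$.  The argument for \eqref{eq:agree}, with $*$
  in place of $\vee_i$, shows that each block of $C_1 \setminus X$ either
  beats all of $X$ or loses to all of $X$.  By strong connectivity, some $d
  \in C_1 \setminus X$ loses to all of $X$.  Following a path in $R$ from
  $X$ to $d$, we find edges $(a,z), (b,z) \in R$ with $a \in X$ and $b
  \notin X$.  For any $c \in C_1$, choose $(c,z') \in S$.  Then $(a * c, z
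  * z')$ and $(b * c, z * z')$ belong to $S$, so $a * c$ and $b * c$ lie in
  the same component of $S$.  If $b \in C_1$, take $c$ to be the loser
  between $a$ and $b$; this puts $b$ in $X$.  If $b \notin C_1$, take $c =
  d$; then $a * c = a$ and $b * c = d$, which puts $d$ in $X$.  Both cases
  are contradictory.
\end{proof}

\subsection{Switching}

Our last gadget recognizes the reduced profile, and then hands the decision
to a tree chosen for that reduced profile.

\begin{lemma}
  \label{lem:switch}
  Let $\bar{P}_1, \ldots, \bar{P}_k$ be distinct reduced profiles.  For
  each $j$, let $B_j$ be a block in the top cycle $C_j$ of $\bar{P}_j$, and
  let $G_j$ be a game tree whose leaves all lie in $B_j$.  Then there is a
  top-cycle tree $G$ such that $G(P) = G_j(P)$ whenever $\bar{P} =
  \bar{P}_j$.
\end{lemma}

\begin{proof}
  We may assume that $k \geq 1$.  For each $j$, choose a block $L_j \in
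  C_j$ which loses to $B_j$.  Now fix $j$.  For each $l \neq j$ there is a
  sequence of blocks
  \[
    G_j(\bar{P}_l) = c_{l,0},\ c_{l,1},\ \ldots,\ c_{l,r} = L_l
  \]
  in which every term after the first lies in $C_l$, and equals or beats
  its predecessor.  By repeating terms, we may use the same $r \geq 1$ for
  all $l$.  Lemma \ref{lem:independent} gives top-cycle trees $H_1, \ldots,
  H_r$ with $H_t(\bar{P}_j) = L_j$ and $H_t(\bar{P}_l) = c_{l,t}$ for $l
  \neq j$.  Put
  \[
    \Gamma_j = ( \cdots ((G_j * H_1) * H_2) \cdots ) * H_r .
  \]
  This is a top-cycle tree.  Its value at $P$ is $G_j(P)$ if $\bar{P} =
  \bar{P}_j$, and lies in $L_l$ if $\bar{P} = \bar{P}_l$ with $l \neq j$.

  Let $G$ be obtained by joining $\Gamma_1, \ldots, \Gamma_k$ with $*$.  If
  $\bar{P} = \bar{P}_j$, then one of these trees has the value $G_j(P) \in
  B_j$, and all the others have values in $L_j$.  So $G_j(P)$ wins.
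\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Lemma \ref{lem:necessary}, it remains to show that (iii) implies (i).
  We use induction on $|A|$, the case $|A| = 1$ being trivial.  Let
  $\bar{P}_1, \ldots, \bar{P}_k$ be the distinct reduced profiles which
  arise from $D$.  By clone-invariance, the winners $f(P)$ at the profiles
  $P \in D$ with $\bar{P} = \bar{P}_j$ all lie in one block $B_j$.  This
  block is in the top cycle of $\bar{P}_j$, because $f(P) \in C(P)$.

  For these profiles, set $f_j(P|_{B_j}) = f(P)$.  Suppose that two of
  them, $P$ and $Q$, satisfy $(P|_{B_j})/\sigma = (Q|_{B_j})/\sigma$ for a
  partition $\sigma$ of $B_j$.  Adding the other blocks of $\bar{P}_j$ to
  $\sigma$ gives a partition $\pi$ with $P/\pi = Q/\pi$, so $f(P)$ and
  $f(Q)$ lie in the same block of $\sigma$.  This shows that $f_j$ is well
  defined (take $\sigma$ to consist of singletons) and clone-invariant.  It
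  respects majorities, because clone sets of $P|_{B_j}$ are clone sets of
  $P$.  Since $|B_j| < |A|$, some tree $G_j$ with leaves in $B_j$
  implements $f_j$.

  The tree $G$ from Lemma \ref{lem:switch} agrees with $f$ at every profile
  in $D$ without a Condorcet winner.  At the remaining profiles, both $G$
  and $f$ elect the Condorcet winner.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rules}]
  It is well known that the four named rules choose from the top cycle.

  For (a), we use the theorem of Berker et al.\ \cite{Ber} that this
  version $f$ of Ranked Pairs is composition-consistent: for every
  partition $\pi$ into clone sets, $f(P) = f(P|_B)$, where $B = f(P/\pi)$.
  This gives clone-invariance at once.  Applied to the partition whose only
  nontrivial block is a clone set $B \ni f(P)$, it gives $f(P) = f(P|_B)
  \in C(P|_B)$.  So Theorem \ref{thm:main} applies.

  For (b), recall that the strength of a path is the least majority margin
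  along it, and that $a$ is a Schulze winner if $p(a,b) \geq p(b,a)$ for
  all $b \neq a$, where $p(a,b)$ is the greatest strength of a path from
  $a$ to $b$.  Let $B$ be a Schulze winner of $\bar{P}$, and let $a$ be a
  Schulze winner of $P|_B$.  For candidates in different blocks, $p$ has
  the same value as for their blocks in $\bar{P}$.  For two candidates in
  $B$, it is the maximum of its value in $P|_B$ and a constant, namely the
  greatest strength of a cycle through $B$ in $\bar{P}$.  Hence $a$ is a
  Schulze winner of $P$.  The claim follows by induction on $|A|$, on
  applying Lemma \ref{lem:switch} to the list of all reduced profiles.

  On the domain in (c), every rule is clone-invariant, and respecting
  majorities just means choosing from the top cycle.
\end{proof}

\section{Efficient rules}

We next prove Theorem \ref{thm:local}.  Part (a) has a short proof, in the
spirit of the interpolation theorem of Baker and Pixley \cite{BP}, and most
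of this section is devoted to part (b).

\subsection{Upper bound}

\begin{lemma}
  \label{lem:disjoint}
  Suppose that a rule $f$ is not implementable on $\{P_1, \ldots, P_k\}$,
  but is implementable on each proper subset.  Then there are candidates
  $a_j \neq f(P_j)$ such that the sets
  \[
    K_j = \{ i \in [n] : f(P_j) \succ_i a_j \text{ in } P_j \}
  \]
  are pairwise disjoint.
\end{lemma}

\begin{proof}
  Let $G_j$ implement $f$ on all of these profiles except $P_j$, and put
  $a_j = G_j(P_j)$.  Then $a_j \neq f(P_j)$.  If $i \in K_j \cap K_l$ with
  $j \neq l$, then $G_j \vee_i G_l$ agrees with $f$ at all $k$ profiles,
  which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(a)]
  If $f$ is not implementable, apply Lemma \ref{lem:disjoint} to a minimal
  set of profiles on which it is not.  By efficiency each $K_j$ is
  nonempty, so $k \leq n$.  The converse is trivial.
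\end{proof}

Efficiency cannot be dropped here, even for two voters.  Take candidates
$x, y, c_1, \ldots, c_r$.  Let voter 1 rank $c_1 \succ \cdots \succ c_r
\succ x \succ y$ in $P$, and $x \succ y \succ c_1 \succ \cdots \succ c_r$
in $Q$, with voter 2 holding the reverse order in each case.  In $P_j$, let
both voters rank $c_j$ first and $x$ second.  Suppose that $y$ is to win at
$Q$, and $x$ at the other $r+1$ profiles.  The profile $P_j$ forbids any
leaf labeled $c_j$, and a tree without such leaves has the same value at
$P$ and $Q$.  So the rule is not implementable.  But if we omit $Q$, $P$,
or $P_j$, it is implemented by $x$, $x \vee_2 y$, or $(x \vee_2 c_j) \vee_1
y$, respectively.

\subsection{Lower bound}

Our plan is to specify winners at $n$ profiles which no game form can
produce simultaneously, and then to extend this to all profiles without
creating any smaller obstruction.  Fix $n \geq 4$.

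\begin{definition}
  Let $A = \{s_1, \ldots, s_n, v_1, \ldots, v_n\}$ and $T_j = \{s_l : l
  \neq j\}$.  For $j \in [n]$, let $P^j$ be the profile
  \[
    \begin{array}{ll}
      \text{voter } i \neq j: &
      v_j \succ (v_l : l \neq i,j, \text{ by increasing } l)
      \succ s_j \succ T_j \succ v_i , \\[2pt]
      \text{voter } j: &
      (v_l : l \neq j, \text{ by decreasing } l)
      \succ T_j \succ s_j \succ v_j ,
    \end{array}
  \]
  where the orders within $T_j$ are fixed arbitrarily.
\end{definition}

In all of these profiles, each voter $i$ ranks $v_i$ last, and ranks every
other $v_l$ above $s_1, \ldots, s_n$.

\begin{lemma}
  \label{lem:trap}
  No rule with $f(P^j) \in T_j$ for all $j$ is implementable by
  sophisticated voting.
\end{lemma}

\begin{proof}
  In a game form, call a strategy of voter $i$ \emph{safe}\/ if it never
  yields $v_i$.  Call voter $j$ \emph{trapped}\/ if to each of her
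  strategies, the other voters have a joint reply which either yields
  $v_j$, or consists of safe strategies and yields $s_j$.  A voter $j$ who
  is not trapped has a safe strategy which avoids $s_j$ against all safe
  replies.  If all voters played such strategies, no outcome would be
  possible.  So some voter $j$ is trapped.

  We claim that she is still trapped after any deletion at $P^j$, where
  safety now refers to the remaining strategies.  Safe strategies stay
  safe, so deleting one of her own strategies causes no difficulty.
  Suppose that a voter $i \neq j$ deletes $\sigma$ in favor of $\sigma'$,
  and replace $\sigma$ by $\sigma'$ in each reply which used it.  If the
  reply yielded $v_j$, it still does, because $i$ ranks $v_j$ first.
  Otherwise $\sigma$ was safe, and hence so is $\sigma'$, because $i$ ranks
  $v_i$ last.  The new outcome is at least as good for $i$ as $s_j$, so it
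  is $s_j$ or some $v_l$, and safety excludes every $l \neq j$.  This
  proves the claim.  Thus, if deletions at $P^j$ leave a single outcome, it
  is $s_j$ or $v_j$.
\end{proof}

Call a family of game trees $G_1, \ldots, G_n$ \emph{admissible}\/ if
$G_l(P^j) \in T_j$ whenever $j \neq l$, and $G_l(P^l) \in \{s_1, \ldots,
s_n\}$ for all $l$.  The single leaves $G_l = s_l$ are an example.  We now
find a family whose members almost agree at every profile.

\begin{lemma}
  \label{lem:consensus}
  There is an admissible family such that at every profile $Q$, at least
  $n-1$ of the values $G_1(Q), \ldots, G_n(Q)$ are equal.
\end{lemma}

\begin{proof}
  Choose an admissible family which minimizes $\sum_Q |\{G_1(Q), \ldots,
  G_n(Q)\}|$, where the sum is over all profiles.  Fix a profile $Q$, and
  write $u_l = G_l(Q)$.

  Call a tree $H$ \emph{$l$-harmless}\/ if $H(P^p) \in T_p \cup \{v_l\}$
  for all $p \neq l$, and $H(P^l) \in \{s_1, \ldots, s_n, v_l\}$.  Both
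  $G_l$ and the leaf $v_l$ are $l$-harmless.  We claim that
  \begin{equation}
    \label{eq:harmless}
    \text{if $H$ is $l$-harmless and $u_j \neq u_l$, then $u_j \succ_l
    H(Q)$ in $Q$.}
  \end{equation}
  To see this, replace every $G_k$ by $G_k \vee_l (H \vee_l G_l)$.  The new
  family is admissible, because $H \vee_l G_l$ is $l$-harmless, voter $l$
  ranks $v_l$ last in every $P^p$, and she prefers $T_l$ to $s_l$ in $P^l$.
  At every profile, values which were equal remain equal.  If $H(Q)
  \succeq_l u_j$, then in addition the distinct values $u_j$ and $u_l$ both
  become $(H \vee_l G_l)(Q)$.  This contradicts minimality, and proves
  \eqref{eq:harmless}.

  Next, suppose that $l \neq l'$ and $u_j \notin \{u_l, u_{l'}\}$.  We
  claim that every voter orders $v_l$ and $v_{l'}$ in the same way in $Q$
  as in $P^j$.  If not, then by symmetry some voter $i$ prefers $v_l$ in
  $P^j$, but prefers $v_{l'}$ in $Q$.  Consider the tree
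  \[
    H = (v_l \vee_i v_{l'}) \vee_{l'} G_j .
  \]
  In every $P^p$, voter $l'$ ranks $v_{l'}$ last, so $H(P^p)$ is $v_l$ or
  $G_j(P^p)$.  For $p = j$ it is $v_l$, since voter $i$ chooses $v_l$ and
  voter $l'$ prefers it to all of $s_1, \ldots, s_n$.  For $p \neq j$ we
  have $G_j(P^p) \in T_p$.  Therefore $H$ is $l$-harmless.  At $Q$, voter
  $i$ chooses $v_{l'}$, and voter $l'$ prefers $u_j$ to it, by
  \eqref{eq:harmless} applied to the $l'$-harmless leaf $v_{l'}$.  So $H(Q)
  = u_j$, which contradicts \eqref{eq:harmless}.

  Finally, suppose that no $n-1$ of $u_1, \ldots, u_n$ are equal.  Then
  there are distinct indices $j, j', l, l'$ with $\{u_j, u_{j'}\} \cap
  \{u_l, u_{l'}\} = \emptyset$.  Indeed, if some value is repeated, take
  two indices with that value and two without it; otherwise take any four
  indices.  By the previous paragraph, voter $j$ orders $v_l$ and $v_{l'}$
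  in the same way in $P^j$, $Q$, and $P^{j'}$.  But she orders them by
  decreasing index in $P^j$, and by increasing index in $P^{j'}$.
\end{proof}

To obtain efficiency, we use one more gadget.  Given a tree $G$, go through
the candidates in a fixed order, and for each candidate $a$ use Lemma
\ref{lem:rollcall} to replace the current value by $a$ if all voters prefer
$a$.  Call the resulting tree $G^+$.  Its value at $P$ depends only on $P$
and $G(P)$, and is equal or unanimously preferred to $G(P)$.  This value is
efficient, since a candidate unanimously preferred to it would have been
accepted when its turn came, after which the value can only improve.

\begin{proof}[Proof of Theorem \ref{thm:local}(b)]
  Take the family from Lemma \ref{lem:consensus}, and let $f(Q)$ be the
  value shared by at least $n-1$ of $G_1^+(Q), \ldots, G_n^+(Q)$.  This is
  an efficient rule on all profiles.  At each profile at most one of these
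  $n$ trees disagrees with $f$, so for any $n-1$ profiles, one of the trees
  agrees with $f$ on all of them.  On the other hand, in $P^j$ no candidate
  outside $T_j$ is unanimously preferred to a member of $T_j$.  So
  $G_l^+(P^j) \in T_j$ for all $l \neq j$, which gives $f(P^j) \in T_j$.
  Lemma \ref{lem:trap} completes the proof.
\end{proof}

\section{Complexity and typical profiles}

The two remaining theorems are further consequences of Lemma
\ref{lem:disjoint}.

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
  For profiles $P_1, \ldots, P_k$, the set of tuples $(G(P_1), \ldots,
  G(P_k))$ is the closure of the constant tuples in $A^k$ under the $n$
  operations $\vee_i$.  It can be computed in time polynomial in $n$ and
  $m^k$.  By Theorem \ref{thm:local}(a), it suffices to do this for all
  sets of at most $n$ profiles in $D$, which takes polynomial time when $n$
  is fixed.

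  For hardness we use three-dimensional matching, which is NP-complete
  \cite{Kar}.  We are given disjoint sets $Y$ and $Z$ of size $m \geq 3$,
  and a list of triples in $\mathbb{Z}_m \times Y \times Z$.  The question
  is whether there is a perfect matching, that is, a set of triples using
  each element exactly once.  Let the candidates be $\mathbb{Z}_m$, and the
  voters $Y \cup Z$.  For each triple $(j,y,z)$, create a profile in which
  $y$ and $z$ rank $j+1 \succ j+2 \succ \cdots \succ j$, and all other
  voters rank $j \succ j+1 \succ \cdots \succ j-1$.  Distinct triples give
  distinct profiles.  The efficient candidates at this profile are $j$ and
  $j+1$, and we let $f$ choose $j+1$.

  Suppose that the triples $(j, y_j, z_j)$ form a perfect matching.  In any
  game form there is a $j$ such that, whatever $y_j$ and $z_j$ play, the
  others have a reply which yields $j$; otherwise the $m$ disjoint pairs
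  could together exclude every candidate.  At the profile of $(j,y_j,z_j)$
  the others all rank $j$ first, so this property survives every deletion.
  Hence $f$ is not implementable, even by sophisticated voting.

  Conversely, suppose that $f$ is not implementable by backward induction,
  and apply Lemma \ref{lem:disjoint} to a minimal set of profiles on which
  it is not.  The set of voters which the lemma associates with a triple
  $(j,y,z)$ contains $y$ and $z$, because they rank $j+1$ first.  So the
  pairs $\{y,z\}$ of the triples in our minimal set are disjoint.  If some
  candidate $a$ were not the first coordinate of any of these triples, then
  the tree $a^+$ would implement $f$ on this set.  Indeed, its value at the
  profile of $(j,y,z)$ is efficient, and cannot be $j$, since $j \neq a$
  and $y$ ranks $j$ last.  Thus every first coordinate occurs, and the
  triples contain a perfect matching.
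\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
  Call a profile \emph{balanced}\/ if for all distinct $a$ and $b$ more
  than $2n/5$ voters prefer $a$ to $b$, while among any three candidates,
  each is ranked first by at most $2n/5$ voters and last by at most $2n/5$
  voters.  These are fewer than $m^3$ conditions.  By Hoeffding's
  inequality, each fails for a uniformly random profile with probability at
  most $e^{-2n/225}$.

  For a rule on the balanced profiles, each set $K_j$ in Lemma
  \ref{lem:disjoint} has more than $2n/5$ members, so $k \leq 2$.  It
  therefore suffices to show that for distinct balanced profiles $P$ and
  $Q$, each of the sets $N(z) = \{G(P) : G(Q) = z\}$ equals $A$.  Note that
  $z \in N(z)$.

  Suppose that $N(z) \not\subseteq N(z')$.  Every voter $i$ who prefers
  $z'$ to $z$ in $Q$ must rank all of $N(z')$ above all of $N(z) \setminus
  N(z')$ in $P$, since otherwise $\vee_i$ would produce a further member of
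  $N(z')$.  If $|N(z) \cup N(z')| \geq 3$, take three candidates from this
  union, at least one from each of these two parts.  More than $2n/5$
  voters then agree on the first or on the last of the three, contradicting
  balance.  So $N(z) = N(z')$ whenever their union has at least three
  members.

  As $P \neq Q$, some tree $a \vee_i b$ has different values at $P$ and
  $Q$, so $|N(z)| \geq 2$ for some $z$.  Any $z' \notin N(z)$ would violate
  the last conclusion, so $N(z) = A$.  Since $m \geq 3$, the same
  conclusion now gives $N(z') = A$ for every $z'$.
\end{proof}

\section{Concluding Remarks}

For rules which respect majorities, implementation comes down to a single
condition on clones, while for general efficient rules it is necessary and
sufficient to examine $n$ profiles at a time.  The proof of Theorem
\ref{thm:main} uses only that the winning coalitions are closed under
supersets and include exactly one of each complementary pair.  It therefore
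also applies to weighted majorities without ties.

Several questions remain.  We have not characterized the implementable
rules which are neither efficient nor respect majorities.  We also do not
know whether backward induction and sophisticated voting implement exactly
the same rules on the set of all profiles.  Finally, our constructions run
through all reduced profiles, and so produce very large trees.  It would be
interesting to know how many moves are needed to implement a rule such as
Ranked Pairs.

\end{document}
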